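\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cns}[equation]{Construction}
\newtheorem{covn}[equation]{Convention}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\SHp}{\mathrm{SH}[1/p]}
\newcommand{\SHg}{\mathrm{SH}_{\mathrm{gen}}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\Pot}{\mathrm{Pot}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Char}{\operatorname{Char}}
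\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bY}{\overline{Y}}

\title{Exponentiation of coefficient systems:\\ arbitrary groups, universality and Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Gallauer and Pepin Lehalleur associate an exponential coefficient system $C_{\exp}$ with a coefficient system $C$ and a smooth, cohomologically trivial commutative group scheme. We remove cohomological triviality, and also smoothness when $C$ is presentable, and we characterize $C_{\exp}$ by a universal property. We identify $\SH_{\exp}$ with a Morel--Voevodsky theory of schemes with potential. Over a perfect field, with the exponential characteristic inverted, we determine exactly when $\SH_{\exp}$ satisfies Poincar\'e duality; it does for the additive group in characteristic zero. Finally, for every smooth connected commutative group over such a field, we construct a nonzero generic exponentiation in which Poincar\'e duality holds.
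\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection*{Characters and potentials}

An exponential sum is built from a function $a:Y\to\Ga$ and a nontrivial additive character. The character turns sums into products, and its values add up to zero. The Artin--Schreier sheaf and the exponential connection share these properties: they are invertible objects $L$ on $\Ga$ with
\[
\mu^*L\simeq L\boxtimes L,\qquad \pi_!L=0,
\]
where $\mu$ is the addition and $\pi$ the structure map. Many sheaf theories contain no such object.

Following an idea of Kontsevich and Soibelman \cite{KS}, Gallauer and Pepin Lehalleur \cite{GPL} enlarge any coefficient system $C$ to one that does. Let $G$ be a separated commutative group scheme. They assume that $G$ is \emph{smooth} and that $\pi^*:C(X)\to C(G_X)$ is \emph{fully faithful} for all $X$, which excludes tori and abelian varieties. Their main result \cite[Theorem~5.22]{GPL} makes $C_{\exp}(X)=C(G_X)/\pi^*C(X)$ into a coefficient system under convolution, and the projection into a morphism. They leave three matters for future work: whether $C\to C_{\exp}$ is a morphism at the $\infty$-categorical level, whether $\SH_{\exp}$ can be built directly from schemes with potential, as Robalo suggested, and Poincar\'e duality.

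\subsection*{Outline}

We define $C_{\exp}(X)$ as the quotient of $C(G_X)$ by the subcategory \emph{generated} by $\pi^*C(X)$. Theorem~\ref{thm:main} shows that this is a coefficient system for every separated commutative $G$ if $C$ is presentable, and for every smooth such $G$ if $C$ is arbitrary. It also gives the universal property
\[
\Map(C_{\exp},D)\simeq \Map(C,D)\times\Exp(D).
\]
Here $\Exp(D)$ is the space of coherently multiplicative invertible objects $L\in D(G)$ with $\pi_!L=0$. In particular, exponentiation is a functor and comes with a natural morphism $C\to C_{\exp}$.

Theorem~\ref{thm:MV} confirms Robalo's suggestion. Let $\cA(X)$ be the pointed $\A^1$-homotopy theory of smooth $X$-schemes with a potential in $\Ga$. Then
\[
\SH_{\exp}(X)\simeq \cA(X)\bigl[\TT^{-1},(\Gm,\id)_+^{-1}\bigr],
\]
where $\TT$ is the Tate sphere. So one further object has to be inverted, and no further relation is imposed.

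In Section~\ref{sec:duality} we turn to duality. Let $k$ be a perfect field of exponential characteristic $p$, and let $G$ be smooth and connected over $k$. We prove in Theorem~\ref{thm:class} that
\begin{quote}
all compact objects of $\SHp_{\exp}(k)$ are dualizable if and only if $G$ is an abelian variety, or $G\simeq\Ga$ and $k$ has characteristic zero.
\end{quote}
For the other groups, the character has to be nontrivial on subgroups of $G$ as well. We call it \emph{generic} if its cohomology vanishes on every family of affine groups, quasi-finite over $G$, whose fibers have larger dimension than its base. Theorem~\ref{thm:generic} shows, for every such $k$ and $G$, that the universal theory with a generic character is nonzero and that all its compact objects over $k$ are dualizable. Along the way we obtain Poincar\'e duality for tame potentials over any base and in any coefficient system (Corollary~\ref{cor:tame}).

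\subsection*{Related and future work}

Constructing convolution through correspondences was proposed in \cite[\S5.1]{GPL}. We carry this out using the uniqueness theorem of Dauser and Kuijper \cite{DK}; see also \cite{CLL}. Cass, van den Hove and Scholbach \cite{CHS} develop exponential motives using correspondences, and Virk \cite{Virk} studies realizations and the Fourier transform for exponential sheaves. The closest antecedent of our universal property is due to Scholze \cite{Wild}. He proves a version for Betti sheaves on the real line and points out that an exponential local system can be adjoined freely to any sheaf theory. The universality of $\SH$ itself is due to Drew and Gallauer \cite{DG}.

For the trivial group, our duality theorem is the rigidity of $\SHp(k)$ \cite{Riou,EK}. Rigid convolution categories of sheaves and $\mathcal D$-modules were constructed by Katz \cite{Katz}, Gabber--Loeser \cite{GL}, Kr\"amer--Weissauer \cite{KW} and, for all connected commutative groups over finite fields, Forey--Fres\'an--Kowalski \cite{FFK}. Exponential Nori motives are rigid by Fres\'an--Jossen \cite{FJ}. These works use perverse t-structures, which are not available for motivic spectra. We use instead a translation argument in the spirit of Katz--Laumon \cite{KL}, on a variant of the dilated logarithmic diagonal of Abbes--Saito \cite{AS}. Our reduction steps adapt the usual proofs of Radon and Fourier inversion \cite{Bry}.

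Some questions remain. Our system has the same underlying functor and convolution product as that of \cite{GPL}, but we do not compare its higher coherences with those of their second construction \cite[\S\S5.2--5.5]{GPL}. We say nothing about rigidity before inverting $p$. Nor do we claim that the generic exponentiation is the largest rigid quotient.

\section{Conventions}

\subsection{Algebraic geometry}

The base $B$ is Noetherian, and of finite dimension whenever $\SH$ appears. We write $\Sch$ for the category of $B$-schemes of finite type. We fix a separated commutative group scheme $G\in\Sch$, written additively. The symbols $\pi$, $\mu$, $0$ denote its structure map, addition and zero section, after any base change. A \emph{potential} on $Y$ is a morphism $a:Y\to G$.

\subsection{Category theory}

Coefficient systems and their morphisms are those of \cite[\S3.1]{GPL}. Thus $C$ is a presheaf of stable closed symmetric monoidal $\infty$-categories on $\Sch$. Each $f^*$ has a right adjoint $f_*$ and, for smooth $f$, a left adjoint $f_\sharp$ satisfying base change and the projection formula. Localization, $\A^1$-invariance and Tate stability hold. Morphisms are exact, symmetric monoidal, and commute with $f^*$ and $f_\sharp$.

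We use the resulting six operations as summarized in \cite[\S3.3]{GPL}. For smooth $f$, relative purity reads $f_\sharp\simeq f_!(\omega_f\otimes-)$ with $\omega_f$ invertible. Morphisms of coefficient systems commute with proper direct images \cite[Proposition~2.4.53]{CD}. The system $\SH$ is initial among presentable ones \cite{DG}.

We often omit pullbacks, and the morphism out of $\SH$, from the notation. A compactly generated symmetric monoidal category is \emph{rigid} if its compact and dualizable objects coincide.

\section{Coefficient systems}

\subsection{Correspondences}

Let $\Corr$ be the symmetric monoidal $\infty$-category of correspondences $X\leftarrow Z\to Y$ in $\Sch$ with separated right leg. By a \emph{formalism} we mean a lax symmetric monoidal functor $\Corr\to\Cat$ whose operations $f^*$, $f_!$ and $\otimes$ have right adjoints. It is \emph{Nagata} if the canonical maps $j_\sharp\to j_!$ and $f_!\to f_*$ exist and are invertible for open immersions $j$ and proper $f$. These maps are built from base change isomorphisms, so this is a condition on the underlying functor on $\Corr$.

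We use the following theorem \cite[Theorem~1.3]{DK}. Restriction to $\Sch^{\mathrm{op}}$ identifies Nagata formalisms with presheaves of symmetric monoidal $\infty$-categories in which $j_\sharp$ and proper $f_*$ satisfy base change, the projection formula and the support property, and the required right adjoints exist. This is an equivalence of $\infty$-categories if on both sides one takes the morphisms commuting with $j_\sharp$ and proper $f_*$. In particular, coefficient systems and their morphisms extend uniquely to $\Corr$.

\begin{lem}\label{lem:smooth}
Let $\phi:C\to D$ be a morphism of formalisms, with $C$ a coefficient system. Let $f:Y\to X$ be smooth and separated. In $D$, the functor $f^*$ has a left adjoint $f_\sharp$ satisfying the projection formula, and $f_\sharp\phi\to\phi f_\sharp$ is invertible.
\end{lem}

\begin{proof}
By relative purity and the criterion for cohomological smoothness in \cite[Lecture~V]{Six}, the adjunction $f_!(\omega_f\otimes-)\dashv f^*$ in $C$ comes from maps
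\[
\Delta_!\one\to\pr_2^*\omega_f,\qquad f_!\omega_f\to\one.
\]
They satisfy two triangle identities which involve only $\otimes$, $(-)^*$ and $(-)_!$. Their images under $\phi$ therefore define a $D(X)$-linear adjunction $f_!(\phi(\omega_f)\otimes-)\dashv f^*$, and $\phi$ preserves its unit and counit.
\end{proof}

\begin{prop}\label{prop:maps}
For coefficient systems $C$ and $D$, the space of morphisms of coefficient systems $C\to D$ is the space of exact morphisms of formalisms.
\end{prop}

\begin{proof}
An exact morphism of formalisms commutes with $f_\sharp$ for separated smooth $f$, by Lemma~\ref{lem:smooth}. Mayer--Vietoris on the source extends this to all smooth $f$. So it restricts to a morphism of coefficient systems, and hence commutes with proper direct images. The theorem of \cite{DK} now applies.
\end{proof}

\subsection{Quotients}

An \emph{ideal} $I$ of a coefficient system $D$ is a collection of thick $\otimes$-ideals $I(X)\subseteq D(X)$ stable under all $f^*$ and under $f_!$ for separated $f$.

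\begin{lem}\label{lem:quot}
Assume one of the following.
\begin{enumerate}[(a)]
\item $D$ is presentable and each $I(X)$ is a localizing subcategory generated by a set.
\item $I$ is stable under all $f_*$ and all $\iHom(M,-)$.
\end{enumerate}
Then $D/I$ is a coefficient system, and $D\to D/I$ is the universal morphism annihilating $I$. In case \textup{(a)} this holds among presentable systems; if moreover $D$ is compactly generated and $I$ is generated by compact objects, it holds among compactly generated ones.
\end{lem}

\begin{proof}
The quotient by a $\otimes$-ideal is symmetric monoidal and has the expected universal property \cite[\S I.3]{NS}, so it is functorial in $X$. An adjunction whose two functors preserve the ideals descends to the quotients with its unit and counit. By purity and Mayer--Vietoris this applies to $f_\sharp\dashv f^*$. It also applies to $i^*\dashv i_*$ for closed immersions $i$.

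Consequently the following pass to $D/I$: smooth base change, the projection formula, $\A^1$-invariance, the full faithfulness of $i_*$, and the cofiber sequence $j_\sharp j^*\to\id\to i_*i^*$. Tate stability passes too, as the Thom equivalence is tensoring with an invertible object. The remaining right adjoints exist by presentability in case (a), and descend in case (b). The quotient functor commutes with $f_\sharp$ and is essentially surjective, which gives the universal property. The last assertion is the Neeman--Thomason theorem.
\end{proof}

\section{Exponentiation as a universal coefficient system}

\subsection{Characters and convolution}

\begin{defn}
A \emph{character} of $G$ in a coefficient system $D$ is a map
\[
G(-)\longrightarrow (D(-)^{\simeq},\otimes)
\]
of presheaves of $\mathbb E_\infty$-monoids on $\Sch$. We denote it by its value $L\in D(G)$ at $\id_G$, so that a potential $a$ is sent to the invertible object $L_a=a^*L$. It is an \emph{exponential} if $\pi_!L=0$. We write $\Exp(D)\subseteq\Char(D)$ for the spaces of exponentials and characters.
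\end{defn}

\begin{cns}\label{cns:conv}
Equip $\mathcal V=\operatorname{Fun}(\Corr,\Cat)$ with Day convolution $\circledast$. Its commutative algebras are the lax symmetric monoidal functors \cite[\S2.2.6]{HA}. The functor $Y\mapsto h_Y=\Map_{\Corr}(Y,-)$ from $\Sch$ to $\mathcal V$ is symmetric monoidal. It extends to a symmetric monoidal left adjoint on presheaves of spaces, with right adjoint $D\mapsto D(-)^\simeq$. Hence $h_G$ is a commutative algebra corepresenting $\Char$. We set $C_G=C\circledast h_G$. This is a coproduct of commutative algebras, so
\begin{equation}\label{eq:coprod}
\Map_{\mathrm{CAlg}(\mathcal V)}(C_G,D)\simeq\Map_{\mathrm{CAlg}(\mathcal V)}(C,D)\times\Char(D).
\end{equation}

A separated scheme $Y$ is self-dual in $\Corr$, and duality exchanges the legs of a correspondence. It follows that
\[
C\circledast h_Y\simeq\iHom(h_Y,C)\simeq C(Y\times-).
\]
The pairing $C(X)\times h_Y(X')\to C(X\times Y\times X')$ sends $M$ and $Y\leftarrow Z\to X'$ to $M\boxtimes(Z\to Y\times X')_!\one$, and $C\circledast h_f$ is $(f\times\id)_!$. Thus $C_G(X)=C(G_X)$, with product
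\[
M*N=\mu_!(M\boxtimes_XN).
\]
The map $C\to C_G$ is $0_*$. The tautological character $\LL$ sends $a:X\to G$ to the direct image of $\one$ along the graph of $a$.
\end{cns}

\begin{prop}\label{prop:CG}
If $C$ is a (presentable, compactly generated) coefficient system, so is $C_G$. In each of the three categories of coefficient systems,
\[
\Map(C_G,D)\simeq\Map(C,D)\times\Char(D).
\]
The morphism corresponding to $(\phi,L)$ is given by
\begin{equation}\label{eq:Phi}
\Phi(M)=\pi_!(\phi(M)\otimes L),\qquad M\in C(G_X).
\end{equation}
\end{prop}

\begin{proof}
The underlying functor of $C_G$ is $C(G\times-)$. It is therefore Nagata and satisfies the axioms that do not mention the tensor product. Convolution is biexact, with internal Hom $\pr_{1*}\iHom(\pr_2^*M,\mu^!N)$. The smooth projection formula follows from Lemma~\ref{lem:smooth} applied to $0_*$, and Mayer--Vietoris. Presentability is clear.

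If $C$ is compactly generated, then $f^!$ preserves colimits for smooth $f$ by purity, and for closed immersions by localization. Locally on its source, every morphism is a composite of these two kinds. So every $f_!$ preserves compact objects, and $C_G$ is compactly generated.

Let $\gamma:G_X\to G\times G_X$ be the graph of the projection to $G$. In $C_G(G_X)$ we have $0_*M*\LL\simeq\gamma_*M$. The functor $\pi_!$ of the system $C_G$ is the functor $(\id\times\pi)_!$ of $C$, and $(\id\times\pi)\gamma=\id$. Therefore $M\simeq\pi_!(0_*M*\LL)$ in $C_G(X)$, naturally in $M$. Applying $\Phi$ gives \eqref{eq:Phi}. It shows that $\Phi$ is exact, cocontinuous or compact-preserving exactly when $\phi=\Phi\circ0_*$ is. We conclude by \eqref{eq:coprod} and Proposition~\ref{prop:maps}.
\end{proof}

\subsection{The exponentiated coefficient system}

\begin{covn}
We work in one of two settings.
\begin{itemize}
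\item[(P)] $G$ is arbitrary, coefficient systems are presentable and morphisms are cocontinuous. We let $I(X)\subseteq C(G_X)$ be the localizing subcategory generated by $\pi^*C(X)$.
\item[(S)] $G$ is smooth and coefficient systems are arbitrary. We let $I(X)$ be the thick subcategory generated by $\pi^*C(X)$.
\end{itemize}
In both we put $C_{\exp}(X)=C_G(X)/I(X)$. For $\SH$ and $\SHp$ we always use (P).
\end{covn}

\begin{thrm}\label{thm:main}
In either setting, the following hold.
\begin{enumerate}[(a)]
\item $C_{\exp}$ is a coefficient system, and $C\xrightarrow{0_*}C_G\xrightarrow{Q}C_{\exp}$ are morphisms. In setting \textup{(P)}, if $C$ is compactly generated, they are morphisms of compactly generated systems.
\item The character $Q\LL$ is an exponential, and for every $D$ it induces an equivalence
\[
\Map(C_{\exp},D)\xrightarrow{\ \sim\ }\Map(C,D)\times\Exp(D).
\]
\item If $G$ is smooth and all the functors $\pi^*$ are fully faithful, then $C_{\exp}(X)\simeq\ker(\pi_!)$ with the convolution product, and $Q$ is the functor $\Pi$ of \cite{GPL}.
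\end{enumerate}
\end{thrm}

\begin{proof}
By base change, $I$ is stable under $f^*$ and $f_!$. The automorphism $(x,y)\mapsto(x+y,y)$ of $G\times G$ gives, as in \cite[\S4.3]{GPL},
\begin{equation}\label{eq:shear}
\pi^*M*N\simeq\pi^*(M\otimes\pi_!N).
\end{equation}
So $I$ is an ideal of $C_G$. In setting (P), Lemma~\ref{lem:quot}(a) proves (a).

In setting (S), smooth base change shows that $I$ is stable under $f_*$. The K\"unneth isomorphism $\pi_!(M*M')\simeq\pi_!M\otimes\pi_!M'$ shows by adjunction that the internal Hom of $C_G(X)$ from $M$ to $\pi^!N$ is $\pi^!\iHom(\pi_!M,N)$. The functors $\pi^!$ and $\pi^*$ have the same essential image, because $\omega_\pi$ comes from the base. Hence Lemma~\ref{lem:quot}(b) applies.

By \eqref{eq:Phi} we have $\Phi(\pi^*M)\simeq\phi(M)\otimes\pi_!L$. So $\Phi$ annihilates $I$ if and only if $\pi_!L=0$, which proves (b).

Under the hypotheses of (c), $\pi^*$ is fully faithful with adjoints on both sides, so $I(X)=\pi^*C(X)$. The left adjoint of $Q$ identifies the quotient with $\ker(\pi_!)$, and $\Pi$ is by definition its composite with $Q$ \cite[\S4.1]{GPL}.
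\end{proof}

\begin{rmk}
By (b), $C\mapsto C_{\exp}$ is left adjoint to the functor that forgets an exponential. This gives the morphism expected in \cite[Remark~5.23]{GPL} and the functoriality described in \cite[Remark~5.24]{GPL}. Among presentable systems, $C_{\exp}$ is the coproduct of $C$ and $\SH_{\exp}$, and realizations $\SH_{\exp}\to D$ are the same as exponentials in $D$.
\end{rmk}

\begin{rmk}
In setting (S), if all fibers of $G$ have positive dimension, then $C\to C_{\exp}$ is conservative. Indeed, $0^!\one\otimes0^*N\to0^!N$ is invertible for $N\in I(X)$, by purity. For $N=0_*M$ it is the Euler class of the Lie algebra tensored with $M$, which is Zariski locally zero.
\end{rmk}

\section{The homotopy theory of schemes with potential}

In this section $G$ is smooth, with Lie algebra $\mathfrak g$. We write $\cH_*(X)$ for the $\infty$-category of pointed motivic spaces over $X$.

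\begin{cns}
Let $\Pot_X$ be the category of pairs $(Y,a)$, with $Y$ smooth over $X$ and $a:Y\to G$ arbitrary. Morphisms preserve potentials. It is symmetric monoidal under $(Y,a)*(Y',a')=(Y\times_XY',a+a')$. Let $\cA(X)$ be the $\infty$-category of pointed $\A^1$-invariant Nisnevich sheaves on $\Pot_X$. Day convolution descends to it, because $(Y,a)*-$ preserves Nisnevich squares and $\A^1$-projections. The zero potential gives a symmetric monoidal functor $\nu:\cH_*(X)\to\cA(X)$, natural in $X$. Put
\[
\TT=\nu(\A^1/\Gm),\qquad \Theta=(G,\id)/(G\smallsetminus0,\id),\qquad \cN(X)=\cA(X)[\TT^{-1},\Theta^{-1}].
\]
We invert objects in the presentable sense of \cite[\S2.1]{Robalo}: modules over the inverted category are the modules on which these objects act invertibly.
\end{cns}

\begin{lem}\label{lem:ideal}
The inclusion of smooth $G_X$-schemes into $\Pot_X$ induces a fully faithful functor $\iota:\cH_*(G_X)\to\cA(X)$. Its image $\cM(X)$ is a $\otimes$-ideal containing $\Theta$, on which $\Theta$ acts as the Thom space of $\mathfrak g$.
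\end{lem}

\begin{proof}
Left Kan extension along the inclusion is fully faithful on presheaves. Restriction preserves Nisnevich local equivalences, since a scheme \'etale over a smooth $G_X$-scheme is smooth over $G_X$. It also commutes with $-\times\A^1$ and with colimits. So it preserves motivic equivalences, and $\iota$ is fully faithful.

If $Y\to G_X$ is smooth, then so is $(Y,a)*(Y',a')\to G_X$. Indeed, it is the composite of the smooth map $Y\times_XY'\to G\times Y'$, translation by $a'$, and the projection. Hence $\cM(X)$ is an ideal, and it clearly contains $\Theta$.

Let $\widetilde G\to\A^1_X$ be the deformation of $G_X$ to the normal bundle of its zero section. Give it the natural map to $G$ as potential, and put $\widetilde\Theta=\widetilde G/(\widetilde G\smallsetminus\A^1_X)$. The fibers at $1$ and $0$ give maps
\[
\Theta\longrightarrow\widetilde\Theta\longleftarrow\nu(\operatorname{Th}\mathfrak g)
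\]
in $\cA(X)$. After convolution with a smooth $G_X$-scheme $Y$, they become the deformation maps of the closed pair $(Y\times G,Y\times0)$ of smooth $G_X$-schemes. These are equivalences by the purity theorem \cite[\S3.2]{MV}. Such $Y$ generate $\cM(X)$ under colimits.
\end{proof}

\begin{thrm}\label{thm:MV}
The functor $\cN$ is a coefficient system equivalent to $\SH_G$, and $\SH_{\exp}(X)$ is the quotient of $\cN(X)$ by the localizing ideal generated by $(G,\id)_+$. For $G=\Ga$ there is an equivalence of coefficient systems
\[
\SH_{\exp}\simeq\cA\bigl[\TT^{-1},(\Gm,\id)_+^{-1}\bigr].
\]
\end{thrm}

\begin{proof}
Consider the $\cA(X)$-linear functors $\cM(X)\subseteq\cA(X)$ and $\Theta*-:\cA(X)\to\cM(X)$. Both composites are multiplication by $\Theta$. Therefore $\cM(X)\otimes_{\cA(X)}\cN(X)\simeq\cN(X)$. On the other hand $\cM(X)[\TT^{-1}]=\SH(G_X)$, and $\Theta$ already acts invertibly on it by Lemma~\ref{lem:ideal}. So $\iota$ extends to an $\SH(X)$-linear equivalence
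\[
\iota:\SH(G_X)\xrightarrow{\ \sim\ }\cN(X),
\]
natural in $X$. Thus $\cN$ satisfies all the axioms except possibly the smooth projection formula.

For smooth $f:X'\to X$, the forgetful functor $\Pot_{X'}\to\Pot_X$ is left adjoint to base change and satisfies the projection formula. It induces an $\cA(X)$-linear left adjoint $f_\sharp$ on $\cA$, and by extension of scalars an $\cN(X)$-linear one on $\cN$. Hence $\cN$ is a coefficient system, and $\nu$ induces a morphism $\SH\to\cN$.

The assignment $a\mapsto(X,a)$ is a character $L$ in $\cN$. Proposition~\ref{prop:CG} gives $\Phi:\SH_G\to\cN$, which up to the invertible twist $\omega_\pi$ is $\pi_\sharp(\nu(-)*L)$. This functor is induced by $Y\mapsto(Y,0)\mapsto(Y,a)$ on smooth $G_X$-schemes, so it is $\iota$. Hence $\Phi$ is an equivalence. By \eqref{eq:shear}, $I(X)$ is the localizing ideal generated by $\pi^*\one$, which corresponds to a twist of $(G,\id)_+$.

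Now let $G=\Ga$, $E=(\Ga,\id)_+$ and $\Lambda=(\Gm,\id)_+$. Consider a presentably symmetric monoidal $\cA(X)$-algebra in which $\TT$ is invertible; it is stable. It suffices to show that $\Lambda$ is invertible there if and only if $E=0$ and $\Theta$ is invertible. In view of the cofiber sequence $\Lambda\to E\to\Theta$, we need only show that $E=0$ when $\Lambda$ is invertible.

Translation gives $E*(Y,a)_+\simeq E*(Y,0)_+$, and by $\A^1$-invariance the zero section makes $E$ an idempotent algebra. In the category of $E$-modules, $\Lambda$ becomes $\one\oplus\TT[-1]$. If this is invertible, the projector onto $\one$ is multiplication by an endomorphism $\epsilon$ of the unit. The first summand forces $\epsilon=1$, and the second forces $\epsilon=0$. So $E=0$.
\end{proof}

\section{Duality for motives of varieties with potential}\label{sec:duality}

\subsection{Multiplicative objects}

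Only the homotopy categorical part of a character matters for duality. Let $D$ be a coefficient system and $q:H\to S$ a commutative group scheme. An invertible object $L\in D(H)$ is \emph{multiplicative} if $\mu^*L\simeq L\boxtimes_SL$. Then $0^*L\simeq\one$ and $L_{a+a'}\simeq L_a\otimes L_{a'}$.

If $H$ is smooth, $\lambda:H\to G_S$ is a homomorphism and $L\in D(G)$ is multiplicative, we put $\delta_\lambda=q_\sharp L_\lambda$. We say that $L$ is \emph{acyclic on $\lambda$} if $\delta_\lambda=0$, or equivalently $q_!L_\lambda=0$. This is stable under base change.

\begin{lem}\label{lem:delta}
Let $H$ be smooth, $L\in D(H)$ multiplicative, and $\delta=q_\sharp L$.
\begin{enumerate}[(a)]
\item We have $L\otimes q^*\delta\simeq q^*\delta$.
\item If $\delta=0$ and $N\in D(S)$ satisfies $L\otimes q^*N\simeq q^*N$, then $N=0$.
\item If $H$ is Zariski locally on $S$ an affine space, then $\delta$ is an idempotent algebra.
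\end{enumerate}
\end{lem}

\begin{proof}
We have $q^*\delta=\pr_{1\sharp}\pr_2^*L$. The automorphism $(x,y)\mapsto(x,x+y)$ identifies this with $\pr_{1\sharp}\mu^*L=L\otimes q^*\delta$, proving (a). For (b), applying $q_\sharp$ gives $N\otimes q_\sharp\one=0$, and $\one$ is a retract of $q_\sharp\one$.

For (c), the unit of adjunction gives a natural map $0^*F\to q_\sharp F$. By $\A^1$-invariance it is invertible when $F$ comes from $S$. For $F=L$ it is a map $\eta:\one\to\delta$. For $F=L\otimes q^*\delta$ it is $\eta\otimes\delta$, which is therefore invertible by (a).
\end{proof}

\subsection{Tame potentials}

Fix a multiplicative object $L\in D(G)$. Let $j:Y\to\bY$ be an open immersion of smooth $S$-schemes, $f:Y\to S$ the structure map, and $a$ a potential on $Y$.

\begin{defn}
The pair $(\bY,a)$ is \emph{monomial} over $S$ if there is a smooth map $(x_1,\dots,x_r):\bY\to\A^r_S$ with $Y=\{x_1\cdots x_r\neq0\}$ and
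\begin{equation}\label{eq:monomial}
a=b+\sum_i\lambda_i(x_i)+v(1/g),\qquad g=w\prod_ix_i^{m_i}.
\end{equation}
Here $b:\bY\to G$ is a morphism, $w$ is a unit on $\bY$, $m_i\geq0$, and $\lambda_i:\Gm\to G$ and $v:\Ga\to G$ are homomorphisms over $S$. We require for each $i$ that
\begin{itemize}
\item $m_i=0$, or $m_i$ is invertible on $S$ and $L$ is acyclic on $v$;
\item $\lambda_i=0$, or $L$ is acyclic on $\lambda_i$.
\end{itemize}
We call $\bY$ a \emph{tame compactification} of $(Y,a)$ if it is proper over $S$ and has a Nisnevich cover whose members are monomial over \'etale $S$-schemes.
\end{defn}

\begin{lem}\label{lem:clean}
Let $(\bY,a)$ be monomial and $N\in D(S)$. Then $j_*(L_a\otimes N)$ restricts to zero on $Z_i=\{x_i=0\}$ whenever $m_i\neq0$ or $\lambda_i\neq0$. Moreover, the map
\begin{equation}\label{eq:proj}
j_*L_a\otimes N\longrightarrow j_*(L_a\otimes N)
\end{equation}
is invertible.
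\end{lem}

\begin{proof}
Put $F=j_*(L_a\otimes N)$, and suppose first that $m_1\neq0$. Let $\Xi$ be the scheme of points $(y,y',u,\tau)\in\bY\times_S\bY\times\Gm\times\Ga$ with
\[
x_1'=ux_1,\qquad x_i'=x_i\quad(i>1),\qquad w=w'u^{m_1}(1+\tau g),
\]
where primes denote values at $y'$. Let $s,t:\Xi\to\bY$ be the two projections, and define $\sigma:Z_1\times\Ga\to\Xi$ by $\sigma(z,\tau)=(z,z,1,\tau)$.

Both $s$ and $t$ are smooth along $\sigma$. Indeed, relative to $s$ the first $r$ equations have differentials $dx_1',\dots,dx_r'$ there, and relative to $t$ they have differentials $-dx_1,\dots,-dx_r$. In the differential of the last equation, the coefficient of $du$ is the unit $m_1w$, up to sign. We shrink $\Xi$ around $\sigma$ so that $s$ and $t$ are smooth.

We have $s^{-1}Y=t^{-1}Y$, and on this open subscheme $1/g'=1/g+\tau$. Thus $at-as$ extends to the morphism
\[
e=b'-b+\lambda_1(u)+v(\tau):\Xi\to G.
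\]
Since $L_e$ is invertible on $\Xi$, smooth base change gives $t^*F\simeq s^*F\otimes L_e$. Pulling back along $\sigma$ gives $F|_{Z_1}\simeq F|_{Z_1}\otimes L_v$ on $Z_1\times\Ga$. By Lemma~\ref{lem:delta}(b), $F|_{Z_1}=0$.

Suppose next that $m_1=0$ and $\lambda_1\neq0$. By the first case and localization we may remove $\{g=0\}$, and then absorb $v(1/g)$ into $b$. We repeat the argument without $\tau$ and without the last equation, using $\sigma:Z_1\times\Gm\to\Xi$, $\sigma(z,u)=(z,z,u)$. The projections are again smooth along $\sigma$, and now $e\sigma=\lambda_1(u)$. So again $F|_{Z_1}=0$.

Both sides of \eqref{eq:proj} vanish on the divisors just treated. After removing them, $a$ extends to $\bY$, and we may assume $a=0$. The map is then $\iHom(M,\one)\otimes N\to\iHom(M,N)$ for $M=j_\sharp\one$. This $M$ is a finite extension of shifts of objects $i_*\one$, where $i$ is the inclusion of an intersection of some of the $Z_i$. For these objects the map is invertible by relative purity, because the intersections are smooth over $S$.
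\end{proof}

\begin{prop}\label{prop:tame}
If $(Y,a)$ has a tame compactification, then $f_\sharp L_{\pm a}$ and $f_!L_{\pm a}$ are dualizable in $D(S)$. The dual of $f_\sharp L_{-a}$ is $f_*L_a$. If moreover $Y\to G_S$ is proper, then $f_!L_a\simeq f_*L_a$.
\end{prop}

\begin{proof}
Let $E\in D(\bY)$ be invertible and $M=f_\sharp(L_{-a}\otimes E^{-1})$. Then $\iHom(M,N)=f_*(L_a\otimes E\otimes N)$. The map \eqref{eq:proj} is invertible, as this can be checked on a Nisnevich cover. Tensor it with $E$ and push forward to $S$. By the proper projection formula, $\iHom(M,\one)\otimes N\to\iHom(M,N)$ is invertible for all $N$. So $M$ is dualizable. Take $E=\one$ or $E=\omega_{\bY/S}$, and note that $\bY$ is also tame for $-a$.

If $Y\to G_S$ is proper, then $a$ extends to no boundary point. Locally, every boundary point therefore lies on a divisor with $m_i\neq0$ or $\lambda_i\neq0$. Lemma~\ref{lem:clean} gives $j_!L_a\simeq j_*L_a$.
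\end{proof}

In $C_{\exp}$ with its universal exponential $L$, and for smooth $f$, the motives of \cite[\S6.2]{GPL} are $M(Y,a)=f_\sharp L_{-a}$, $M^{\mathrm{coh}}(Y,a)=f_*L_a$ and $M_c^{\mathrm{coh}}(Y,a)=f_!L_a$. We obtain the following.

\begin{cor}\label{cor:tame}
Let $G=\Ga$ and let $C$ be any coefficient system. Let $\bY\to S$ be smooth and proper, and let $Y$ be the complement of a relative strict normal crossings divisor $\sum Z_i$. Assume that $a$ extends to $\bY\to\PP^1$ with polar divisor $\sum m_iZ_i$, where each nonzero $m_i$ is invertible on $S$. Then $M(Y,a)\in C_{\exp}(S)$ is dualizable, with dual $M^{\mathrm{coh}}(Y,a)$. If $Y\to\A^1_S$ is proper, the dual is also $M^{\mathrm{coh}}_c(Y,a)$.\qed
\end{cor}

The next lemma supplies tame compactifications. Over a field, call $Y\subseteq\bY$ \emph{good} if $\bY$ is smooth and proper and $Y$ is the complement of a strict normal crossings divisor.

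\begin{lem}\label{lem:normal}
Over a field $K$, let $G$ be an extension of an abelian variety by $T\times V$, with $T$ a torus. Let $a$ be a potential on a smooth separated $K$-scheme $Y$.
\begin{enumerate}[(a)]
\item If $V=0$, then $a$ has the shape \eqref{eq:monomial} Nisnevich locally on every good compactification, with all $m_i=0$.
\item If $V=\Ga$ and $K$ has characteristic zero, it has this shape Nisnevich locally on some good compactification, with $v$ the inclusion of $V$.
\end{enumerate}
In both cases the $\lambda_i$ are cocharacters of $T$ over finite separable extensions of $K$.
\end{lem}

\begin{proof}
In case (a), $Y\to G/T$ extends to $\bY$ by Weil's theorem. In case (b), $G/T$ is a $\Ga$-torsor over the abelian variety. Complete it to a $\PP^1$-bundle, and use Hironaka's theorem to choose a good $\bY$ mapping to this bundle. A Zariski local trivialization of the torsor gives, locally on $\bY$, a map $\alpha$ to $\PP^1$ that is finite on $Y$. Near each point, $\alpha$ is regular or of the form $1/g$. After subtracting $v(\alpha)$ we may again assume that $Y\to G/T$ extends.

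\'Etale locally, this extension lifts to $b:\bY\to G$, and $T$ splits. Then $a-b$ is a map $Y\to T$, which after changing $b$ equals $\sum\lambda_i(x_i)$. Along $Z_i$, the cocharacter $\lambda_i$ is independent of the choices. It therefore descends to a section over $Z_i$ of the \'etale $K$-scheme of cocharacters. Given $y\in\bY$, the $\lambda_i$ of the divisors through $y$ are thus defined over a finite separable extension $K'\subseteq K(y)$. The scheme $\bY_{K'}$ is a Nisnevich neighborhood of $y$. On it, $a-\sum\lambda_i(x_i)$ is regular near $y$, because it is so \'etale locally.
\end{proof}

\subsection{Generic exponentiation}

From now on $B=\Spec k$, where $k$ is perfect of exponential characteristic $p$, and $G$ is smooth and connected. Thus $G$ is an extension of an abelian variety by $T\times V$, with $T$ a torus and $V$ smooth, connected and unipotent.

\begin{defn}
A \emph{test family} is a quasi-finite homomorphism $\lambda:H\to G_S$, where $S$ is a nonempty separated $k$-scheme and $H$ is a smooth affine commutative $S$-group scheme of constant relative dimension $d>\dim S$. A multiplicative object is \emph{generic} if it is acyclic on every test family.
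\end{defn}

Nonzero cocharacters over finite extensions of $k$ are test families. For $G=\Ga$, so are nonzero additive polynomials.

\begin{cns}
In $\SHp_G$, let $J(X)$ be the localizing subcategory generated by the objects $(X\times S\to X)_!(N*\delta_\lambda)$. Here $\lambda$ is a test family over $S$, the object $N\in\SHp_G(X\times S)$ is compact, and $\delta_\lambda$ is formed using $\LL$. Base change and the projection formula show that $J$ is an ideal. It is generated by compact objects, and $\delta_\lambda\in J(S)$, as one sees by taking $N=\Delta_!\one$. We put
\[
\SHg=\SHp_G/J.
\]
By Proposition~\ref{prop:CG} and Lemma~\ref{lem:quot}, this is a compactly generated coefficient system. It is initial among presentable systems with $p$ invertible and a generic character.
\end{cns}

\begin{thrm}\label{thm:generic}
For every perfect field $k$ and every smooth connected commutative $k$-group $G$, the category $\SHg(k)$ is nonzero and rigid.
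\end{thrm}

The unit is compact, and the images of compact objects of $\SHp(G)$ are compact generators. By \eqref{eq:Phi}, rigidity therefore follows from the next statement.

\begin{prop}\label{prop:generic}
Let $D$ be a presentable coefficient system with $p$ invertible, and let $L\in D(G)$ be generic. For every compact $A\in\SHp(G)$, the object $\pi_!(A\otimes L)\in D(k)$ is dualizable.
\end{prop}

We prove this in \S\S\ref{sec:zero}--\ref{sec:p}, and the nonvanishing in \S\ref{sec:nonzero}. In both characteristics we treat $L|_V$ as a generic point of a parameter space $P$, in the following sense.

\begin{lem}\label{lem:point}
Let $\rho:P\to\Spec k$ be integral and separated, and let $\delta\in D(P)$ be an idempotent algebra. Assume that
\begin{enumerate}[(1)]
\item $\delta\boxtimes\delta$ vanishes off the diagonal;
\item $\rho_!(\delta\otimes E)$ is invertible for some invertible $E\in D(P)$;
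\item $\delta|_Z=0$ for every closed $Z\subsetneq P$.
\end{enumerate}
Then the $\delta$-modules form a coefficient system $D'$ over $P$. For every dense open $P'\subseteq P$, the functor $M\mapsto\delta\otimes\rho^*M$ is a symmetric monoidal equivalence $D(k)\simeq D'(P')$.
\end{lem}

\begin{proof}
The first claim is Lemma~\ref{lem:quot} for the ideal of objects annihilated by $\delta$. By (3) and localization we may take $P'=P$. Let $\alpha$ be the functor in question and $\beta=\rho_!(E\otimes-)$. By (2), $\beta\alpha$ is an equivalence. For a $\delta$-module $N$ we have $\alpha\beta(N)=\pr_{1!}(\delta\boxtimes(E\otimes N))$. By (1), the object being pushed forward is supported on the diagonal. So $\alpha\beta(N)\simeq E\otimes N$ naturally, and $\alpha\beta$ is an equivalence too.
\end{proof}

\subsection{Characteristic zero}\label{sec:zero}

\begin{proof}[Proof of Proposition~\ref{prop:generic} for $p=1$]
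We may assume $A=a_\sharp\one$, with $a:Y\to G$ smooth and $Y$ affine. We must show that $f_\sharp L_a$ is dualizable. If $V=0$, this follows from Lemma~\ref{lem:normal}(a) and Proposition~\ref{prop:tame}.

Otherwise $V$ is a vector group of dimension $n\geq1$, and $L$ is acyclic on it. Let $P\simeq\PP^{n-1}$ be the space of hyperplanes in $V$, let $q:H\to P$ be the universal hyperplane, and put $\delta=q_\sharp(L|_H)$. This is idempotent by Lemma~\ref{lem:delta}(c). We check the conditions of Lemma~\ref{lem:point}.

Off the diagonal of $P\times P$, the sum of the two hyperplanes is a surjection of vector bundles onto $V$. By $\A^1$-invariance, $\delta\boxtimes\delta$ is there the homology of $L|_V$, which vanishes. This is (1). Condition (3) holds because $H_Z\to G_Z$ is a test family.

For (2), let $q':H'\to P$ be the complement of $H$ in $V_P$. Localization and acyclicity on $V$ give $q_!L\simeq q'_!L[1]$. The map $H'\to V\smallsetminus0$ is a Zariski locally trivial bundle of affine spaces, whose relative dualizing object is the pullback of $\omega_\rho$. Therefore
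\[
\rho_!(\omega_\rho\otimes q_!L)\simeq(V\smallsetminus0\to\Spec k)_!L[1]\simeq\one,
\]
where the last step uses localization and acyclicity again. As $q_!L$ is an invertible twist of $\delta$, this proves (2).

It now suffices to prove dualizability in $D'(P')$ for some $P'$. In $D'$ we have $L|_H\simeq\one$, by Lemma~\ref{lem:delta}(a). Let $c:G_P\to G'=G_P/H$ be the quotient map. It is a Zariski locally trivial bundle of affine spaces, so $c^*$ and $(c\times c)^*$ are fully faithful. Locally on $G'$, multiplicativity shows that $L$ is a pullback along $c$. Hence $L\simeq c^*L'$ with $L'=c_\sharp L$, and $L'$ is multiplicative. It is acyclic on $V_P/H$ and on all nonzero cocharacters of $T$.

Over $k(P)$ the vector part of $G'$ is $\Ga$. Apply Lemma~\ref{lem:normal}(b) to the potential $ca$, and spread out. We get a tame compactification over some $P'$, and Proposition~\ref{prop:tame} finishes the proof.
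\end{proof}

\subsection{Positive characteristic}\label{sec:p}

Let $p>1$. We use three standard facts.
\begin{enumerate}[(F1)]
\item Universal homeomorphisms induce equivalences in $\SHp$ and in $D$ \cite[\S2.1]{EK}.
\item $\SHp$ is continuous for limits of schemes with affine transition maps \cite[Appendix~C]{Hoyois}. With localization and (F1), this shows that pullbacks to perfect fields are jointly conservative.
\item For a finite \'etale map $h$ of degree $d$ over a field of characteristic $p$, the composite $\one\to h_*\one\simeq h_\sharp\one\to\one$ differs from $d$ by a nilpotent. Indeed, it is the trace form \cite{Hoyois}, and forms of virtual rank zero over such a field are nilpotent.
\end{enumerate}
In particular, $\one$ is a retract of $h_*\one$ for every finite \'etale $h$ of $p$-power degree.

\begin{lem}\label{lem:semiab}
Suppose that $G$ is semiabelian and $L$ is generic. Let $P$ be an integral $k$-scheme and let $A\in\SHp(G_P)$ be compact. Then $\pi_!(A\otimes L)$ is dualizable over a dense open subscheme of $P$.
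\end{lem}

\begin{proof}
Let $K$ be the perfection of $k(P)$. Let $\mathcal T\subseteq\SHp(G_K)$ be the thick subcategory generated by the $a_!\one(n)$, for potentials $a$ on $K$-schemes that have a good compactification. We claim that $\mathcal T$ contains all compact objects.

It suffices to show $a_!\one\in\mathcal T$ for every potential on a separated $K$-scheme $Y$. We argue by induction on $\dim Y$. By localization, the image of $a_!\one$ modulo $\mathcal T$ is unchanged if $Y$ is replaced by a dense open of $Y_{\mathrm{red}}$. So let $Y$ be integral, and let $\ell\neq p$ be prime. Gabber's theorem \cite[Expos\'e~X, Theorem~2.1]{ILO}, applied to a compactification of $Y$, gives an alteration $Y'\to Y$ of degree prime to $\ell$ such that $Y'$ has a good compactification. Generically it is a universal homeomorphism followed by a finite \'etale map, of degree $d$ say. By (F1)--(F3), a power of $d$ annihilates $a_!\one$ modulo $\mathcal T$. As $\ell$ varies, these integers generate the unit ideal of $\Z[1/p]$. This proves the claim.

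By Lemma~\ref{lem:normal}(a) and continuity, there is a finite universal homeomorphism $P''\to P'$ onto a dense open of $P$ with the following property. Over $P''$, the object $A$ lies in the thick subcategory generated by objects $a_!\one(n)$ for which $(Y,a)$ has a tame compactification. We conclude by Proposition~\ref{prop:tame} and (F1).
\end{proof}

Next we need Artin--Schreier--Witt objects in $\SH$. Let $W=\prod_iW_{n_i}$ be a product of truncated Witt rings. The Lang isogeny $\wp=\mathrm{Frob}-1:W\to W$ is a torsor under $\Gamma=\prod_i\Z/p^{n_i}$. Choose $n\geq\max(1,n_i)$. Let $R$ be the direct factor of the spherical group ring $\mathbb S[1/p][\Z/p^n]$ with $\pi_0R=\Z[1/p,\zeta_{p^n}]$. With coefficients in $R$, the idempotents of $\pi_0R[\Gamma]$ give a decomposition
\[
\wp_*\one=\bigoplus_\chi\cL_\chi
\]
indexed by the characters of $\Gamma$. Fix a character $\psi$ that is faithful on each factor $\Z/p^{n_i}$.

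\begin{lem}\label{lem:witt}
Each $\cL_\chi$ is multiplicative. Over the scheme of nonzero $z\in W$, the object $\cL_\psi$ is acyclic on the homomorphism $x\mapsto zx$.
\end{lem}

\begin{proof}
The decomposition makes sense for any $\Gamma$-torsor. The $\chi$-part of a sum of torsors is the tensor product of their $\chi$-parts. The $\chi$-part of the pushout along an endomorphism $\gamma$ of $\Gamma$ is the $(\chi\circ\gamma)$-part of the original torsor. Indeed, in both cases the natural comparison map is invertible for trivial torsors, and pullback along a $\Gamma$-torsor is conservative by (F3). The first statement shows that $\cL_\chi$ is invertible and multiplicative.

The source of $\wp$ is an affine space, so its homology is $\one$ with the trivial action of $\Gamma$. Hence $\cL_\chi$ has no homology for $\chi\neq1$. By (F2), it remains to consider a nonzero $z\in W(K)$ with $K$ perfect. We can write $z=\gamma u$ with $0\neq\gamma\in\Gamma$ and $u\in W(K)^\times$. Then $\cL_\psi(zx)\simeq\cL_\chi(ux)$ for the nontrivial character $\chi=\psi(\gamma\,\cdot)$.
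\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic} for $p>1$]
For large $m$, the group $G'=p^mG$ is semiabelian, and $V\times G'\to G$ is an isogeny of $p$-power degree. Also, $V$ is isogenous to a product $W$ of Witt groups \cite[Chapitre~V, \S3]{DeG}. So there is an isogeny $h:W\times G'\to G$ of $p$-power degree. The object $h^*L$ is generic, and $A$ is a retract of $h_*h^*A$ by (F1) and (F3). We may therefore assume $G=W\times G'$, so that $L\simeq L|_W\boxtimes L|_{G'}$. We may also extend coefficients to $R$. This detects dualizability, since $R$ is free of finite positive rank over $\mathbb S[1/p]$.

Let $P$ be a second copy of $W$, with coordinate $z$, and let $q:P\times W\to P$ be the projection. Put
\[
\delta=q_\sharp\bigl(L(x)\otimes\cL_\psi(-zx)\bigr).
\]
By Lemma~\ref{lem:delta}, $\delta$ is idempotent and
\begin{equation}\label{eq:geometric}
\delta\otimes L(x)\simeq\delta\otimes\cL_\psi(zx)\quad\text{on }P\times W.
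\end{equation}

We check the conditions of Lemma~\ref{lem:point}. By \eqref{eq:geometric}, $\delta\boxtimes\delta$ is unchanged by tensoring with $\cL_\psi((z-z')x)$. Lemmas~\ref{lem:witt} and~\ref{lem:delta}(b) give (1). For (2), compute $\rho_!\delta$ by pushing forward along $z$ first. By Lemma~\ref{lem:witt} the result is supported at $x=0$, where it is invertible. For (3), $\delta|_Z$ is a retract of $\delta_\lambda$ for the test family
\[
\lambda:\{(x,y)\in W_Z\times_ZW_Z\mid\wp(y)=-zx\}\longrightarrow W_Z,\qquad(x,y)\mapsto x.
\]

Let $A'$ be the $!$-pushforward of $A\otimes(zx)^*\wp_*\one$ along $P\times W\times G'\to P\times G'$. It is a compact object of $\SHp(G'_P)$. By \eqref{eq:geometric}, $\delta\otimes\rho^*\pi_!(A\otimes L)$ is a retract of $\delta\otimes\pi_!(A'\otimes L|_{G'})$. The latter is dualizable over a dense open of $P$ by Lemma~\ref{lem:semiab}. We conclude by Lemma~\ref{lem:point}.
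\end{proof}

\subsection{Nonvanishing}\label{sec:nonzero}

\begin{proof}[End of the proof of Theorem~\ref{thm:generic}]
Suppose $\SHg(k)=0$. By compactness, $0_*\one$ lies in the thick subcategory generated by finitely many of the generators of $J(k)$. These involve finitely many test families. We will find, in a classical sheaf theory over an extension of $k$, a multiplicative object $\cL$ of rank one that is acyclic on them. Realization \cite{AyB,AyE} followed by $R\Gamma_c(G,-\otimes\cL)$ then kills these generators, by the K\"unneth formula. It does not kill $0_*\one$, which is a contradiction.

In these theories, $\cL$ is acyclic on $H\to G_S$ as soon as it is nontrivial on the identity component $H_s^0$ of each geometric fiber. It is thus enough that $\cL$ be nontrivial on every nonzero cocharacter of $G$, and on those $H_s^0$ that are unipotent.

If $p=1$, continuity allows us to assume $k\subseteq\mathbb C$. We use holonomic $\mathcal D$-modules, through the Betti realization and the Riemann--Hilbert correspondence. Take $\cL=(\mathcal O,d+\xi)$ for an invariant form $\xi\in\mathfrak g^\vee_{\mathbb C}$. The cocharacters exclude countably many affine hyperplanes of $\xi$. A test family of relative dimension $d$ excludes at most $\bigcup_s(\operatorname{Lie}H_s)^\perp$, which has dimension at most $\dim S+\dim G-d<\dim G$. So a suitable $\xi$ exists.

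If $p>1$, we use $\overline{\mathbb Q}_\ell$-sheaves. The isogeny $G\to G/p^mG\times G/V$, followed by an isogeny from the first factor to some $W$, reduces us to $G=W\times G''$ with $G''$ semiabelian. Take $\cL=\cL_\psi(zx)\boxtimes\mathcal K$. Here $z$ is a geometric generic point of $P=W$. The local system $\mathcal K$ comes from a continuous character $T_\ell G''\to1+\ell^2\Z_\ell$ that is nontrivial on each of the countably many nonzero cocharacters.

Up to perfection, $P$ is the Serre dual of $W$, and Serre duality is exact and preserves dimension \cite[Appendix~F]{BD}. So for unipotent $H_s^0$, the set of $z$ with $\cL_\psi(zx)$ trivial on $H_s^0$ has codimension $d$ in $P$. The constructible set of such pairs $(s,z)$ has dimension less than $\dim P$, so it misses the generic fiber over $P$.
\end{proof}

\subsection{Rigidity of exponential motives}

\begin{thrm}\label{thm:class}
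Let $G$ be a smooth connected commutative group over a perfect field $k$ of exponential characteristic $p$. Then $\SHp_{\exp}(k)$ is rigid if and only if $G$ is an abelian variety (possibly zero), or $G\simeq\Ga$ and $p=1$.
\end{thrm}

\begin{proof}
Let $L$ be the universal exponential. An abelian variety has no test families, so $L$ is generic. Let $G=\Ga$ and $p=1$. The base of a test family has dimension zero, and by localization we may take it to be a point. Then $H^0\to\Ga$ is an isomorphism, so $L$ is acyclic on $H^0$. Restricting Lemma~\ref{lem:delta}(a) from $H$ to $H^0$ and applying (b) shows that $L$ is acyclic on $H$. So $L$ is generic here too. In both cases Proposition~\ref{prop:generic} gives rigidity.

In all other cases there are a finite extension $k'/k$, a group $H\in\{\Ga,\Gm\}$ over $k'$, and a finite homomorphism $\lambda:H\to G_{k'}$ that is either not surjective or a separable isogeny of degree greater than one. If $\dim G\geq2$, take the inclusion of a subgroup. If $G_{k'}=\Gm$, take a power map. If $G_{k'}=\Ga$ and $p>1$, take $x^p-x$.

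Suppose that $\SHp_{\exp}(k)$ is rigid. The compact object $\delta=\delta_\lambda$ over $k'$ is a retract of the pullback of its pushforward to $k$, so it is dualizable. Write $q:H\to\Spec k'$ and $j:H\to\PP^1$. In $\SHp_G$ we have $j_!\LL_{-\lambda}\simeq j_*\LL_{-\lambda}$, since the graph of $-\lambda$ is closed in $G\times\PP^1$. The functor $j_*$ preserves colimits and constant objects, hence preserves $I$ and commutes with $Q$. Therefore $j_!L_{-\lambda}\simeq j_*L_{-\lambda}$.

Dualizability of $\delta$ says that $q_*L_{-\lambda}\otimes N\to q_*(L_{-\lambda}\otimes N)$ is invertible for all $N$. So the cone of
\[
j_!(L_{-\lambda}\otimes N)\longrightarrow j_*(L_{-\lambda}\otimes N)
\]
has zero direct image to $k'$. It is supported on at most two rational points, so it vanishes. Taking $N=\delta$ and using Lemma~\ref{lem:delta}(a), we get $j_!q^*\delta\simeq j_*q^*\delta$. But the restriction of $j_*q^*\delta$ to $\infty$ is $\delta\oplus\delta(-1)[-1]$. Hence $\delta=0$.

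This means that the compact object $\lambda_*\one$ lies in $I(k')$, and so in the thick subcategory generated by compact constant objects. Its realization $\lambda_*\mathbb Q_\ell$ must then be a local system on $G_{k'}$ with unipotent geometric monodromy. This contradicts the choice of $\lambda$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AS} A.~Abbes and T.~Saito, \emph{Ramification and cleanliness}, Tohoku Math. J. 63 (2011).

\bibitem{AyB} J.~Ayoub, \emph{Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti}, J. Inst. Math. Jussieu 9 (2010).

\bibitem{AyE} J.~Ayoub, \emph{La r\'ealisation \'etale et les op\'erations de Grothendieck}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem{BD} M.~Boyarchenko and V.~Drinfeld, \emph{A motivated introduction to character sheaves and the orbit method for unipotent groups in positive characteristic}, arXiv:math/0609769.

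\bibitem{Bry} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986).

\bibitem{CHS} R.~Cass, T.~van den Hove and J.~Scholbach, \emph{Exponential motives on the affine Grassmannian}, arXiv:2603.23435.

\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{CLL} B.~Cnossen, T.~Lenz and S.~Linskens, \emph{Universality of span 2-categories and the construction of 6-functor formalisms}, arXiv:2505.19192.

\bibitem{DK} A.~Dauser and J.~Kuijper, \emph{Uniqueness of six-functor formalisms}, arXiv:2412.15780.

\bibitem{DeG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson, 1970.

\bibitem{DG} B.~Drew and M.~Gallauer, \emph{The universal six-functor formalism}, Ann. K-Theory 7 (2022).

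\bibitem{EK} E.~Elmanto and A.~A.~Khan, \emph{Perfection in motivic homotopy theory}, Proc. Lond. Math. Soc. 120 (2020).

\bibitem{FFK} A.~Forey, J.~Fres\'an and E.~Kowalski, \emph{Arithmetic Fourier transforms over finite fields: generic vanishing, convolution, and equidistribution}, arXiv:2109.11961.

\bibitem{FJ} J.~Fres\'an and P.~Jossen, \emph{Exponential motives}, book manuscript.

\bibitem{GL} O.~Gabber and F.~Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996).

\bibitem{GPL} M.~Gallauer and S.~Pepin Lehalleur, \emph{Exponentiation of coefficient systems and exponential motives}, arXiv:2211.17247.

\bibitem{Hoyois} M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. 14 (2014).

\bibitem{ILO} L.~Illusie, Y.~Laszlo and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).

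\bibitem{Katz} N.~M.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. 124, 1990.

\bibitem{KL} N.~M.~Katz and G.~Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES 62 (1985).

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011).

\bibitem{KW} T.~Kr\"amer and R.~Weissauer, \emph{Vanishing theorems for constructible sheaves on abelian varieties}, J. Algebraic Geom. 24 (2015).

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{MV} F.~Morel and V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem{Riou} J.~Riou, \emph{Dualit\'e de Spanier--Whitehead en g\'eom\'etrie alg\'ebrique}, C. R. Math. Acad. Sci. Paris 340 (2005).

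\bibitem{Robalo} M.~Robalo, \emph{$K$-theory and the bridge from motives to noncommutative motives}, Adv. Math. 269 (2015).

\bibitem{Six} P.~Scholze, \emph{Six-functor formalisms}, arXiv:2510.26269.

\bibitem{Wild} P.~Scholze, \emph{Wild Betti sheaves}, arXiv:2505.24599.

\bibitem{Virk} R.~Virk, \emph{Realizations of exponential sheaves and Fourier transform}, arXiv:2605.14904.

\end{thebibliography}
\end{document}
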